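\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{bm}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\AA{\mathcal{A}}
\def\HH{\mathcal{H}}
\newcommand{\CF}{\widehat{\operatorname{CF}}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}

\title{Strong L-spaces and alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a strong Heegaard diagram of any genus whose intersection graph does not contain a cube presents the double branched cover of an alternating link. This answers a question of Greene and Levine for all such diagrams. It also answers it for all strong diagrams of genus three and for all strong L-spaces with first homology of order at most $14$. The general question remains open.
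\end{abstract}

\maketitle

\section{Introduction}

A Heegaard diagram $\HH = (\Sigma, \bm\alpha, \bm\beta)$ for a rational homology sphere $Y$ determines a bipartite \emph{intersection graph} $\Gamma_\HH$, with a vertex for each curve and an edge for each point of $\bm\alpha \cap \bm\beta$. The perfect matchings of $\Gamma_\HH$ are the generators of the Heegaard Floer complex $\CF(\HH)$ of Ozsv\'ath and Szab\'o \cite{OSz}. Each generator has a sign, and the signed count is the determinant of the intersection matrix, namely $\pm\abs{H_1(Y;\Z)}$. Levine and Lewallen \cite{LL} call $\HH$ \emph{strong}, and $Y$ a \emph{strong L-space}, when all the signs agree. They proved that the fundamental group of a strong L-space is not left-orderable, and that $S^3$ is the only strong L-space with trivial first homology.

Greene \cite{Greene} found a strong diagram for the double branched cover of every non-split alternating link. No other strong L-spaces are known, as Levine and Lewallen pointed out. Greene and Levine later posed the classification problem in the following form \cite[Question 1.2]{GL}:

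\begin{question} \label{q:main}
Is every strong L-space the double branched cover of an alternating link in $S^3$?
\end{question}

They showed that the answer is yes when the diagram has genus two and when $\abs{H_1(Y;\Z)} \le 8$. Usui \cite{Usui1, Usui2} obtained related classification results for diagrams of small genus.

In this paper, we answer Question \ref{q:main} for a class of diagrams with no bound on the genus or on the homology. A subgraph of a bipartite graph $\Gamma$ is \emph{conformal} if the vertices outside it can be perfectly matched. We say that $\Gamma$ \emph{contains a cube} if some conformal subgraph is obtained from the $1$-skeleton of the $3$-dimensional cube by replacing edges with paths of odd length.

\begin{theorem} \label{thm:main}
Let $\HH$ be a strong Heegaard diagram for $Y$. If $\Gamma_\HH$ does not contain a cube, then $Y$ is the double branched cover of an alternating link. Moreover, $Y$ is a connected sum of graph manifolds.
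\end{theorem}

The hypothesis places no restriction on how often two curves meet, or on the order of the intersection points along a curve. It holds, for instance, whenever $\Gamma_\HH$ is series--parallel. The last assertion shows that every strong diagram of a hyperbolic manifold contains a cube. Theorem \ref{thm:main} also extends both results of Greene and Levine:

\begin{theorem} \label{thm:small}
Let $Y$ be a strong L-space. If $Y$ has a strong diagram of genus at most $3$, or if $\abs{H_1(Y;\Z)} \le 14$, then $Y$ is the double branched cover of an alternating link.
\end{theorem}

The proof of Theorem \ref{thm:main} has two main steps. The first applies to arbitrary strong diagrams. If $k$ of the $\alpha$ curves meet only $k+1$ of the $\beta$ curves, then $Y$ splits along a torus, and we show that for \emph{every} slope on this torus, the Dehn filling of at least one side has a smaller strong diagram (Lemma \ref{lemma:slopes}). The second step is a gluing theorem for a class of graph manifolds arising from alternating links: if for every slope one of the two fillings lies in the class, then so does the union (Lemma \ref{lemma:gluing}). Its form is modeled on the gluing theorem for L-spaces \cite{HRRW}, and its proof follows intervals of slopes through a graph manifold in the manner of Boyer and Clay \cite{BC}. The genus two theorem of \cite{GL} starts the induction.

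In one case of the gluing theorem, the two tangles cannot be drawn so that their union alternates. The link is nevertheless alternating, by way of a diagram modeled on the Borromean rings, in which the Conway sphere is hidden in the sense of Menasco \cite{Menasco} and Thistlethwaite \cite{Thistlethwaite}. This case already occurs in genus three.

We do not settle Question \ref{q:main} in general. What remains is to extend Lemma \ref{lemma:gluing} to manifolds with hyperbolic pieces, and to treat the diagrams of genus at least four to which Lemma \ref{lemma:slopes} does not apply.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:small}}

All $3$-manifolds are compact, connected and oriented. We call $\Gamma_\HH$ \emph{elementary} if it is connected and each edge lies in a perfect matching. Equivalently, each nonempty proper subset $X$ of a color class has more than $\abs{X}$ neighbors \cite[Theorem 4.1.1]{LP}. If $\HH$ is strong and $\Gamma_\HH$ is not elementary, then $Y$ is a connected sum of two manifolds with strong diagrams of smaller genus, whose graphs are complementary induced subgraphs of $\Gamma_\HH$ \cite[Lemma 3.3]{GL}. We may therefore concentrate on the elementary case.

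Suppose that $\bm\alpha = \bm\alpha' \sqcup \bm\alpha''$ and $\bm\beta = \bm\beta' \sqcup \bm\beta''$, where $\bm\alpha'$ and $\bm\beta''$ are nonempty, $\bm\alpha' \cap \bm\beta'' = \emptyset$, and $\bm\beta'$ has one more curve than $\bm\alpha'$. Since $Y$ is a rational homology sphere, the $2g$ curves are independent in $H_1(\Sigma)$, so compressing $\Sigma$ along $\bm\alpha' \cup \bm\beta''$ yields a torus $T$. Reordering the handles of $Y$ gives a decomposition $Y = M' \cup_T M''$. Let $\Sigma'$ and $\Sigma''$ be the results of compressing $\Sigma$ along $\bm\beta''$ and along $\bm\alpha'$, respectively. For an essential simple closed curve $\gamma \subset T$ that avoids the relevant compressing disks, the Dehn fillings $M'(\gamma)$ and $M''(\gamma)$ have the diagrams
\[
\HH'(\gamma) = (\Sigma', \bm\alpha' \cup \gamma, \bm\beta'), \qquad
\HH''(\gamma) = (\Sigma'', \bm\alpha'', \bm\beta'' \cup \gamma).
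\]
We refer to the points of $\bm\alpha'' \cap \bm\beta'$ as \emph{crossing points}.

\begin{lemma} \label{lemma:slopes}
Suppose that $\HH$ is strong and $\Gamma_\HH$ is elementary. Then every slope on $T$ is represented by a curve $\gamma$ such that one of the diagrams $\HH'(\gamma)$ and $\HH''(\gamma)$ is strong, and in that diagram $\gamma$ meets only curves that contain a crossing point.
\end{lemma}

\begin{proof}
Let $G' \subset T$ be the graph whose vertices are the disks left by compressing along $\bm\alpha'$ and whose edges are the arcs of $\bm\beta'$. Define $G''$ in the same way from $\bm\beta''$ and $\bm\alpha''$. The two graphs meet exactly in the crossing points. Call an edge \emph{crossed} if it contains such a point.

For $\beta_j \in \bm\beta'$, let $m_j$ be the cofactor obtained by omitting $\beta_j$ from the intersection matrix of $\bm\alpha'$ with $\bm\beta'$. It is a signed count of the matchings of $\bm\alpha'$ with $\bm\beta' \smallsetminus \beta_j$. The chain $\lambda' = \sum m_j \beta_j$ has zero intersection number with each curve of $\bm\alpha'$, so it is a cycle in $G'$. Orient the edges of $G'$ so that its coefficients are nonnegative. Define $\lambda'' = \sum n_i \alpha_i$ and orient $G''$ in the same way.

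A generator of $\HH$ consists of exactly one crossing point $p \in \alpha_i \cap \beta_j$, a matching counted by $m_j$, and a matching counted by $n_i$. Any such triple is a generator, and by the Laplace expansion its sign is, up to a global factor, the product of the signs of its three parts. Now every crossing point lies in a generator, and $\HH$ is strong. Hence, if $\beta_j$ contains a crossing point, the sum defining $m_j$ is nonempty and all of its terms have the same sign; the same holds for $n_i$. Moreover, all intersections of the oriented graphs $G''$ and $G'$ have the same sign. After negating $\lambda''$ if necessary, they are positive, and $\lambda'' \cdot \lambda' = \abs{H_1(Y;\Z)} > 0$.

Let $C' \subset H_1(T;\R)$ be the convex cone generated by the closed walks in $G'$ that traverse crossed edges only in the forward direction. The other edges may be traversed in either direction. Define $C''$ likewise. Then $\lambda' \in C'$, $\lambda'' \in C''$, and
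\begin{equation} \label{eq:cones}
c'' \cdot c' \ge 0 \quad \text{for all } c' \in C',\ c'' \in C''.
\end{equation}

We claim that if a primitive class $\gamma$ satisfies $\gamma \cdot \lambda' > 0$ and $\gamma \cdot c \ge 0$ for all $c \in C'$, then it has a representative as in the lemma for which $\HH'(\gamma)$ is strong. Choose an integral cocycle $w$ on $G'$ representing $c \mapsto \gamma \cdot c$. No closed walk of the allowed kind has negative weight. Adding the coboundary of a shortest-path potential, we may thus arrange that $w \ge 0$ on crossed edges and $w = 0$ on the others. By homotopy extension, the class dual to $\gamma$ is represented by a map $T \to S^1$ that sends the vertices of $G'$ to a basepoint and wraps each edge $e$ monotonically $w(e)$ times. The preimage of a regular value other than the basepoint is an embedded multicurve in the class $\gamma$. It meets $G'$ only in crossed edges, and only positively. Its essential components have class $\pm\gamma$, so one of them has class $\gamma$. For this curve, the Laplace expansion shows that all generators of $\HH'(\gamma)$ have the same sign, and there are $\gamma \cdot \lambda' > 0$ of them. This proves the claim. In the same way, $\HH''(\gamma)$ can be made strong if $\lambda'' \cdot \gamma > 0$ and $c \cdot \gamma \ge 0$ for all $c \in C''$.

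Given any slope, orient it so that $\gamma \cdot \lambda' \ge 0$. If the claim does not apply, then there is an element $c_0 = \lambda' + c$, with $c \in C'$, such that $\gamma \cdot c_0 = 0$. We have $\lambda'' \cdot c_0 > 0$ by \eqref{eq:cones}, so $c_0$ is a nonzero multiple of $\gamma$. Reorient $\gamma$ so that the multiple is positive. Then \eqref{eq:cones} shows that the version of the claim for $\HH''(\gamma)$ applies.
\end{proof}

We next introduce the class of manifolds on which the induction will run. The slopes on a torus lie in a circle, its projectivized real homology. A \emph{Farey arc} is a closed arc $J$ of this circle whose endpoints are slopes at distance one. We write $J^c$ for the closure of its complement. If the slopes are identified with $\Q \cup \{\infty\}$ by a basis, then each Farey arc is a half-line $[n,\infty]$ or $[-\infty,n]$, a subinterval of a \emph{unit interval} $[n,n+1]$, or the complement of such a subinterval. Here $n$ denotes an integer.

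A \emph{block} is a manifold $V = P \times S^1$, where $P$ is a planar surface with at least three boundary components. A section of $V$ and the orientation of $V$ determine a coordinate on the slopes of each boundary torus, in which the fiber is $\infty$ and the section is $0$. A change of section translates these coordinates by integers that sum to zero. A \emph{reduced decomposition} of a manifold with at most one boundary torus is a decomposition along tori into solid tori and at least one block, whose dual graph is a tree, such that adjacent blocks have different fibers and the meridian of each solid torus has distance at least two from the adjacent fiber. We shall use two facts from the classification of graph manifolds \cite{Waldhausen, Neumann}.

\begin{enumerate}
\item[(F1)] An irreducible graph manifold with incompressible boundary that is a rational homology solid torus has a reduced decomposition. Indeed, the base of each JSJ piece is a punctured $S^2$ or $\R P^2$. In the latter case, cut off a neighborhood of a vertical Klein bottle (which may be the whole piece) and refiber it over the disk with two cone points of order two. Then cut out the singular fibers.
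\item[(F2)] A rational homology sphere with a reduced decomposition is irreducible, and it is neither $S^3$ nor a lens space. If some meridian has distance at least three from the adjacent fiber, then any two reduced decompositions are isomorphic, up to the signs of the gluing maps. Indeed, both come from the JSJ decomposition by the recipe in (F1), and the choice of Klein bottle affects only these signs.
\end{enumerate}

A \emph{marking} of a decomposition declares each torus to be \emph{visible} or \emph{hidden}, and assigns complementary Farey arcs to the two sides of each visible torus. An \emph{outer arc} of a piece is the arc assigned to the far side of one of its boundary tori. We impose the following conditions.

\begin{enumerate}
\item[(M1)] The boundary of a solid torus is visible, and the arc on the side of the solid torus contains the meridian.
\item[(M2)] If all boundary tori of a block are visible, with outer arcs $J_i$, then there are integers $n_i$ such that either $J_i \subset [n_i, \infty]$ for all $i$ and $\sum n_i \ge 0$, or $J_i \subset [-\infty, n_i]$ for all $i$ and $\sum n_i \le 0$.
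\item[(M3)] A hidden torus lies between two blocks, each of which has exactly two other boundary tori, both visible. Each of the two blocks has a section for which the fiber of the other is $0$ and the outer arcs lie in $[0,1]$ and $[-1,0]$, respectively.
\end{enumerate}

These conditions are unaffected by the signs of the gluing maps or by a reversal of orientation. Let $\AA$ be the class of rational homology spheres each of whose prime summands is a lens space or has a marked reduced decomposition. We include $S^3$ in $\AA$.

\begin{lemma} \label{lemma:alternating}
Every manifold in $\AA$ is the double branched cover of an alternating link.
\end{lemma}

\begin{proof}
Lens spaces arise from two-bridge links, and connected sums of alternating links are alternating. It therefore suffices to consider a manifold with a marked decomposition.

Identify the slopes on the boundary of the double branched cover of a tangle with $\Q \cup \{\infty\}$, so that the rational tangle of fraction $r$ has meridian $r$. Call a tangle diagram \emph{positive} if its crossings have the same checkerboard type as those of the positive rational tangles. Say that $N$ is \emph{$J$-alternating} if there is an orientation-preserving homeomorphism from the double branched cover of a positive tangle to $N$ that takes $[0,\infty]$ to $J$. A solid torus is $J$-alternating whenever $J$ contains its meridian. A $J$-alternating manifold is also $J'$-alternating for each Farey arc $J' \supset J$. Indeed, one passes from $J$ to $J'$ by crossing Farey triangles one at a time, and each step adds a horizontal or vertical positive crossing to the tangle.

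A \emph{template} is an alternating link diagram from which small balls around some of the crossings have been removed. Each boundary torus of its double branched cover carries a Farey arc, consisting of the slopes of the rational tangles that can be inserted so as to keep the diagram alternating. Suppose that we glue to each of these tori a manifold that is alternating for the corresponding arc. The result is the double branched cover of an alternating link. If one torus, with arc $J$, is left unfilled, the result is $J^c$-alternating. There is no ambiguity in the gluing, because the only elements of $SL_2(\Z)$ preserving $[0,\infty]$ are $\pm I$, and $-I$ is realized by the covering involution.

By induction from the leaves of the tree, it is now enough to show that each block as in (M2), and each pair of blocks as in (M3), covers a template whose arcs contain the outer arcs. For (M2), change the section so that the outer arcs all lie in $[0,\infty]$ or all lie in $[-\infty,0]$. The required template is then the cyclic sum of tangles that defines a Montesinos link \cite{Montesinos}.

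For (M3), we use closed $3$-braids into which tangles are inserted. For a tangle $t$, write $t_1$ or $t_2$ for a copy of $t$ placed on the first two or the last two strands. Normalize fractions so that composition with the half twist $\sigma$ adds $1$. In the closure of
\begin{equation} \label{eq:four}
p_1 \, q_2 \, r_1 \, s_2,
\end{equation}
the tangles $p$ and $r$ are summed across a bigon, as are $q$ and $s$. The double branched cover of the complement of the four balls is therefore a union of two blocks $V$ and $V'$, each with three boundary tori. A tangle of fraction $f$ has coordinate $-1/f$ in the adjacent block, up to one overall sign. For these coordinates, the fiber of each block has slope $0$ in the other: giving $p$ and $r$ the fraction $\infty$ closes off $q$ and $s$ separately.

Consider the closure of
\[
\sigma_1 \, a_2 \, b_1 \, \sigma_2^{-1} \, c_1 \, d_2 .
\]
This is a template, obtained from the Borromean rings, with arc $[0,\infty]$ at $b$ and $c$ and arc $[-\infty,0]$ at $a$ and $d$. Let $\Delta = \sigma_1\sigma_2\sigma_1$. Then $\sigma_1 = \sigma_2^{-1} \Delta \sigma_2^{-1}$ and $\sigma_2^{-1} = \sigma_1 \Delta^{-1} \sigma_1$. Conjugation by $\Delta$ exchanges the two positions and rotates each tangle by a half turn, which we denote by $\flat$ and which preserves slopes. Thus the template is isotopic to the closure of
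\[
(\sigma^{-1} a)^\flat_1 \, (b \sigma)^\flat_2 \, (\sigma c)_1 \, (d \sigma^{-1})_2 .
\]
This has the form \eqref{eq:four}. In each block, the two arcs of fractions are $[-\infty,-1]$ and $[1,\infty]$, which have coordinates $[0,1]$ and $[-1,0]$. This is exactly the configuration in (M3).
\end{proof}

\begin{lemma} \label{lemma:base}
If $Y$ has a strong diagram of genus at most two, then $Y \in \AA$.
\end{lemma}

\begin{proof}
In genus at most one, $Y$ is $S^3$ or a lens space. In genus two, \cite[Theorem 1.6]{GL} states that $Y$ is the double branched cover of an alternating diagram obtained from the standard diagram of the figure eight knot by replacing its crossings with rational tangles, possibly trivial. This is a diagram of the form \eqref{eq:four}. Up to orientation, $Y$ is therefore obtained by filling $V$ along slopes $x_1, x_2 \in [-\infty,0]$ and $V'$ along slopes $x_1', x_2' \in [0,\infty]$. On the common torus, the coordinates of the two blocks are related by $x' = 1/x$.

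If none of the four slopes lies in $\Z \cup \{\infty\}$, the decomposition is reduced. It has a marking in which all outer arcs of $V$ are $[-\infty,0]$ and all outer arcs of $V'$ are $[0,\infty]$. Otherwise, we may assume by symmetry that $x_1 \in \Z \cup \{\infty\}$. Then filling $V$ gives a solid torus with meridian $-x_1-x_2 \in [0,\infty]$, possibly summed with a lens space. Apart from that summand, $Y$ is obtained by filling $V'$ along three slopes in $[0,\infty]$. Either this is a reduced decomposition, which again has a marking, or it is a connected sum of lens spaces.
\end{proof}

Let $N$ be a solid torus, or a manifold with one boundary torus and a reduced decomposition. Call a Farey arc $J$ on $\partial N$ \emph{admissible} if $N$ has a marking in which $\partial N$ is visible and $J$ is the arc on the side of $N$. If $N$ is not a solid torus, its \emph{root} is the block containing $\partial N$, and its \emph{branches} are the components of the complement of the root. The key technical point is that admissibility is governed by a single arc.

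\begin{lemma} \label{lemma:core}
There is a closed, connected subset $C(N)$ of the circle of slopes such that a Farey arc is admissible if and only if it contains $C(N)$. If $N$ is a solid torus, $C(N)$ is the meridian. Otherwise, in the coordinate of the root, $C(N)$ is one of the following:
\begin{enumerate}
\item the whole circle;
\item a Farey arc;
\item a finite interval with integer endpoints and length at least two.
\end{enumerate}
Case (3) occurs with length exactly two if and only if there are exactly two branches $N_1, N_2$ and each $C(N_i)$ lies in a unit interval. If these unit intervals are $[0,1]$ and $[-1,0]$, then $C(N) = [-1,1]$.
\end{lemma}

\begin{proof}
For a solid torus this is (M1). Otherwise, let $V$ be the root and $N_1, \dots, N_k$ the branches, so that $k \ge 2$. By induction, each $C(N_i)$ either has nonempty interior or is a single slope outside $\Z \cup \{\infty\}$.

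Suppose first that some marking with $\partial N$ visible hides a boundary torus of $V$, say $\partial N_1$. Then $k=2$. By (M3) and the last assertion of the lemma for $N_1$, the fiber of $V$ lies in the interior of $C(N_1)$. Neither (M2) nor (M3) allows an outer arc to contain the fiber in its interior, so \emph{every} such marking hides $\partial N_1$. Choose a section of $V$ for which the fiber of the root of $N_1$ is $0$. The set $C(N_2)$ lies in a unit interval $[n,n+1]$, and this interval is unique. By (M3), $J$ is admissible if and only if $J^c \subset [-n-1,-n]$. This is case (2).

Suppose now that no such marking exists. Let $a_i$ be the largest integer with $C(N_i) \subset [a_i,\infty]$, or $-\infty$ if there is none. Let $b_i$ be the smallest integer with $C(N_i) \subset [-\infty,b_i]$, or $+\infty$ if there is none. Then $b_i - a_i \ge 1$, with equality exactly when $C(N_i)$ lies in a unit interval. Put $a = \sum a_i$ and $b = \sum b_i$. By (M2), $J$ is admissible if and only if
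\[
a \text{ is finite and } J^c \subset [-a,\infty], \quad \text{or} \quad b \text{ is finite and } J^c \subset [-\infty,-b].
\]
If neither $a$ nor $b$ is finite, we are in case (1). If exactly one is finite, we are in case (2). If both are finite, then $b - a \ge k \ge 2$. The list of possible Farey arcs shows that the displayed condition is then equivalent to $J \supset [-b,-a]$, which is case (3).

Finally, if every $C(N_i)$ lies in a unit interval, none of them contains the fiber, so the first alternative cannot occur. The last two assertions now follow from the formulas for $a$ and $b$.
\end{proof}

\begin{lemma} \label{lemma:gluing}
Let $Y = M_1 \cup_T M_2$ be a rational homology sphere, where $T$ is a torus. Suppose that for every slope $\gamma$ on $T$, at least one of $M_1(\gamma)$ and $M_2(\gamma)$ lies in $\AA$. Then $Y \in \AA$.
\end{lemma}

\begin{proof}
Each $M_i$ is a rational homology solid torus. Let $\lambda_i$ be its rational longitude. Since $M_i(\lambda_i)$ is not a rational homology sphere, $M_1(\lambda_2)$ and $M_2(\lambda_1)$ both lie in $\AA$. By the uniqueness of prime decompositions, every closed summand of $M_1$ or $M_2$ lies in $\AA$. We may remove these summands and assume that both $M_i$ are irreducible. If $M_2$ is a solid torus, then $Y = M_1(\lambda_2) \in \AA$, and likewise for $M_1$. So we may assume that $T$ is incompressible on both sides.

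If $M_i$ is a graph manifold, fix a reduced decomposition by (F1), let $h_i$ be the fiber of its root, and put $C_i = C(M_i)$. If it is not, let $C_i$ be the whole circle. We claim that the slopes $\gamma$ in the interior of $C_i$ with $M_i(\gamma) \in \AA$ form a nowhere dense set. Note that the slopes within a bounded distance of a given slope are nowhere dense.

Suppose that $M_i$ is a graph manifold, that $\gamma$ has distance at least three from $h_i$, and that $M_i(\gamma) \in \AA$. Adding the filling solid torus gives a reduced decomposition of $M_i(\gamma)$, and by (F2) this decomposition has a marking. By (M1), $\gamma \in J^c$ for some admissible arc $J$. Hence $\gamma$ is not in the interior of $C_i$. Suppose instead that $M_i$ has a hyperbolic JSJ piece. If the piece containing $T$ is hyperbolic, then $M_i(\gamma)$ is irreducible and has a hyperbolic piece for all but finitely many $\gamma$, by Thurston's Dehn surgery theorem. If the piece containing $T$ is Seifert fibered, the same is true whenever $\gamma$ has distance at least two from its fiber. This proves the claim.

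It follows that $C_1$ and $C_2$ have disjoint interiors. Both interiors are nonempty, so neither set is the whole circle. In particular, both $M_i$ are graph manifolds.

Suppose that there is a Farey arc $J$ with $C_1 \subset J$ and $C_2 \subset J^c$. Then the markings provided by Lemma \ref{lemma:core} combine to a marking of $Y$ with $T$ visible. If $h_1 \ne h_2$, the decomposition is reduced, and we are done. If $h_1 = h_2$, merge the two roots. Each of $J$ and $J^c$ is an outer arc of a root, so neither contains the fiber in its interior, and both are half-lines. Consequently, both roots fall under (M2). Choose sections that match along $T$, so that the two coordinates there are negatives of each other. Up to an overall sign, the two outer arcs at $T$ are then $[n,\infty]$ and $[-n,\infty]$. Adding the two inequalities in (M2) gives (M2) for the merged block.

Such an arc $J$ exists if $C_1$ or $C_2$ is a Farey arc. So assume that both are as in case (3) of Lemma \ref{lemma:core}, and write $C_1 = [u,v]$ in the coordinate of the root of $M_1$. If $h_1 = \infty$ is not in the interior of $C_2$, then $C_2$ lies in $[v,\infty]$ or in $[-\infty,u]$, and again $J$ exists. The same argument applies with the indices exchanged. We are left with the case in which $h_1$ is interior to $C_2$ and $h_2$ is interior to $C_1$.

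In this case, the endpoints of $C_2$ are finite slopes $u' \le u$ and $v' \ge v$, each at distance one from $h_2$. Two finite slopes at distance one differ by at most $1$, with equality only if both are integers. Since $v - u \ge 2$, we conclude that $h_2$ is an integer and $C_1 = [h_2-1, h_2+1]$. By Lemma \ref{lemma:core}, the root of $M_1$ has exactly two branches. Moreover, for a suitable section, $h_2 = 0$, and $[0,1]$ and $[-1,0]$ are admissible for the two branches. The same holds for $M_2$. Declaring $T$ hidden now gives a marking of the reduced decomposition of $Y$.
\end{proof}

To find the tori to which Lemma \ref{lemma:slopes} applies, we need some matching theory. To \emph{bicontract} a vertex with exactly two neighbors is to identify it with both of them. A \emph{matching minor} of a bipartite graph is obtained by a sequence of bicontractions and passages to conformal subgraphs, with parallel edges ignored. Since the cube is trivalent, a graph contains a cube exactly when the cube is a matching minor of it. If the edges of a graph are signed so that all terms of its determinant have the same sign, then every matching minor inherits such a signing.

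\begin{lemma} \label{lemma:two}
Let $\HH$ be a strong diagram of genus at least three. If $\Gamma_\HH$ is elementary and does not contain a cube, then some vertex has exactly two neighbors.
\end{lemma}

\begin{proof}
Choose a smallest nonempty subset $X$ of either color class whose set of neighbors $N(X)$ has $\abs{X}+1$ elements. Such sets exist, since we may take all but one vertex of a class. Suppose that $\abs{X} \ge 2$, and let $\Gamma'$ be obtained by identifying all vertices outside $X \cup N(X)$ to a single vertex.

The subgraph induced on these outside vertices has a spanning tree in which each vertex of the smaller color class has degree two \cite[Section 1.3]{LP}. Bicontracting along this tree shows that $\Gamma'$ is a matching minor of $\Gamma_\HH$. By the minimality of $X$, every nonempty subset $Z$ of a color class of $\Gamma'$ that omits at least two vertices of the class has at least $\abs{Z}+2$ neighbors. That is, $\Gamma'$ is a \emph{brace}, and it has at least six vertices. By McCuaig's generation theorem \cite{McCuaig}, every brace with at least six vertices has $K_{3,3}$ or the cube as a matching minor. The cube is excluded by hypothesis. The graph $K_{3,3}$ is excluded because $\HH$ is strong: the six terms in the determinant of a $3 \times 3$ matrix of signs have product $-1$. Thus $\abs{X} = 1$.
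\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lemma:alternating}, it suffices to show that $Y \in \AA$. We use induction on the genus $g$, starting from Lemma \ref{lemma:base}. Let $g \ge 3$. If $\Gamma_\HH$ is not elementary, the inductive hypothesis applies to the two summands of $Y$.

Otherwise, by Lemma \ref{lemma:two} and after possibly exchanging $\bm\alpha$ and $\bm\beta$, some curve $\alpha_1$ meets only two $\beta$ curves. Let $\bm\alpha'$ consist of $\alpha_1$, and let $\bm\beta'$ consist of these two curves. For each slope $\gamma$, Lemma \ref{lemma:slopes} provides a strong diagram $\HH'(\gamma)$ or $\HH''(\gamma)$. The first has genus two, so in that case $M'(\gamma) \in \AA$. The second has genus $g-1$. Up to parallel edges, its graph is a spanning subgraph of the graph obtained from $\Gamma_\HH$ by bicontracting $\alpha_1$, so it does not contain a cube. In that case $M''(\gamma) \in \AA$ by induction. Lemma \ref{lemma:gluing} now shows that $Y \in \AA$.
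\end{proof}

Here is a diagram of genus three for which $T$ is hidden. Let $T$ be the quotient of $\R^2$ by the lattice spanned by $(1,1)$ and $(1,-1)$. Let $G'$ be the image of the integer grid, oriented rightward and upward, and let $G''$ be the dual grid, oriented upward and leftward. Each graph has two vertices and four edges. In each graph, remove disks around the two vertices, and glue the resulting circles by the reflection that joins the two edges leaving each vertex into a closed curve. The result is a strong diagram with $16$ generators. Both $M'$ and $M''$ are twisted $I$-bundles over the Klein bottle, and $Y$ is the double branched cover of the Borromean rings.

Finally, for Theorem \ref{thm:small} we must rule out the smallest diagrams that contain a cube. Deleting two antipodal vertices from the cube leaves a hexagon, which we call an \emph{equator}. Suppose that the edges of the cube are signed so that all terms of its determinant agree. Each face is conformal, so the product of the signs around a face is $-1$. An equator bounds three faces, so the product around it is also $-1$. Therefore the two perfect matchings of an equator have opposite signs.

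\begin{lemma} \label{lemma:cube}
The intersection graph of a strong diagram is neither the cube nor the cube with one edge doubled.
\end{lemma}

\begin{proof}
Suppose otherwise. Choose antipodal vertices $\alpha_0$ and $\beta_0$ so that the doubled edge, if there is one, is incident to $\alpha_0$; this may require exchanging $\bm\alpha$ and $\bm\beta$. The other six curves form a cyclic chain with singular intersection matrix. A regular neighborhood $F$ of a cyclic chain is determined by the product of the signs. Thus $F$ agrees with the neighborhood of the following chain: in the double cover of $S^2$ branched over six points of a great circle, take the preimages of the six arcs between these points.

In particular, $F$ has four boundary circles $B_1, \dots, B_4$, and each runs along one arc of each curve of the chain, in cyclic order. We number them so that each $\beta$ arc separates $B_1$ from $B_2$ or $B_3$ from $B_4$, and each $\alpha$ arc separates $B_2$ from $B_3$ or $B_4$ from $B_1$. Let $A$ be the union of the three $\alpha$ curves, oriented as the boundary of the side containing $B_1$ and $B_2$. Let $B$ be the union of the three $\beta$ curves, oriented as the boundary of the side containing $B_1$ and $B_4$. These cycles span the left and right kernels of the intersection matrix of the chain, whose $2 \times 2$ minors are $\pm 1$. So the determinant of the diagram is $\pm (\beta_0 \cdot A)(\alpha_0 \cdot B)$, while the number of generators is $\abs{\beta_0 \cap A} \, \abs{\alpha_0 \cap B}$. As the diagram is strong, we may orient $\beta_0$ so that it always crosses $F$ from $B_1$ to $B_4$ or from $B_2$ to $B_3$. Likewise, we may orient $\alpha_0$ so that it always crosses $F$ from $B_1$ to $B_2$ or from $B_4$ to $B_3$.

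The complement $E$ of $F$ in $\Sigma$ has Euler characteristic $0$. Suppose first that no component of $E$ is a disk, so that $E$ consists of two annuli. Each curve leaves each annulus as often as it enters. This forces one annulus to join $B_1$ to $B_3$, and then $\beta_0$ makes equally many crossings of its two kinds. But $\beta_0$ crosses $F$ exactly three times.

Suppose next that some $B_i$ bounds a disk in $E$. Each of $\alpha_0$ and $\beta_0$ can cross $B_i$ in only one direction, so neither meets it. Then the arcs of $\alpha_0 \cap E$ join $B_{i+2}$ to one of the two remaining circles, and the arcs of $\beta_0 \cap E$ join $B_{i+2}$ to the other. These three circles therefore bound a pair of pants. Since $\alpha_0$ and $\beta_0$ are disjoint, their endpoints on $B_{i+2}$ lie in two complementary intervals. But $B_{i+2}$ runs along all six curves of the chain, so these endpoints alternate in six groups. This is a contradiction.
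\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
A graph with at most six vertices does not contain a cube, which proves the first statement. For the second, suppose that $\abs{H_1(Y;\Z)} \le 14$. By \cite[Lemma 4.2]{GL}, $Y$ is a connected sum of copies of $\R P^3$ and of manifolds having strong diagrams whose graphs are elementary and have minimum degree at least three, counting parallel edges. Let $\Gamma$ be one of these graphs. It has at most $14$ perfect matchings, and by Theorem \ref{thm:main} it suffices to show that it does not contain a cube.

Suppose that $\Gamma_0$ is a conformal odd subdivision of the cube in $\Gamma$. It has nine perfect matchings. There is a sequence of conformal subgraphs $\Gamma_0 \subset \dots \subset \Gamma_r = \Gamma$ in which each is obtained from the previous one by adding an \emph{ear}, that is, a path of odd length joining two vertices of opposite colors \cite[Chapters 4 and 5]{LP}. An ear with ends $a$ and $b$ adds one perfect matching for each perfect matching of $\Gamma_i - a - b$.

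We claim that for any $a$ and $b$ of opposite colors, $\Gamma_i - a - b$ has either at least three perfect matchings, or two that differ along a subdivided equator. For the cube itself, there are three if $a$ and $b$ are adjacent, and the second alternative holds if they are antipodal. Deleting an interior vertex of an odd path has the same effect on matchings as deleting the end of the path with the same color. The only exception arises when $a$ and $b$ lie on the same path, in the order that amounts to deleting just the path. In that case at least six matchings remain. The claim follows for $\Gamma_0$, and then for each $\Gamma_i$ by induction.

If $a$ and $b$ are the ends of an ear, the second alternative would give two generators of opposite signs. Hence each ear adds at least three perfect matchings, and $r \le 1$. Since $\Gamma$ has minimum degree at least three, only three possibilities remain. It is the cube, the cube with one edge doubled, or the cube with one edge replaced by a path of length three whose middle edge is doubled. The last graph has $15$ perfect matchings, and the first two are excluded by Lemma \ref{lemma:cube}.
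\end{proof}

\end{document}
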